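# Regularity without genericity for the two-component Novikov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlsen and Rybalko proved that conservative solutions of the two-component Novikov system are piecewise smooth on a fixed time interval for a non-explicit set of $C^k$ data, $k\ge5$, which they show to be dense in a weaker topology. We prove piecewise smoothness for all time and for every $C^k$ datum, $k\ge2$, whose momenta have isolated zeros. We show that regularity holds on an open dense set in the full topology when $k\ge3$, and that this is false for $k=2$. Exactly five types of singularity occur generically. For every finite-energy datum, energy concentrates at only countably many times. We also give an explicit Lipschitz metric on the whole energy space.

## 1. Introduction

We study the system introduced in [Li],
$$
m_t+(uvm)_x+u_xvm=0,\qquad n_t+(uvn)_x+uv_xn=0,\qquad m=u-u_{xx},\quad n=v-v_{xx}.
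$$
Write $w=(u,v)$. The energy space $\Sigma$ consists of the pairs with
$$
\mathcal E(w)=\|u\|_{H^1}^2+\|v\|_{H^1}^2+\|u_xv_x\|_2^2<\infty .
$$
Its metric is given by $d_\Sigma(w,\hat w)^2=\|w-\hat w\|_{H^1}^2+\|u_xv_x-\hat u_x\hat v_x\|_2^2$. For $k\ge1$ let $X^k=(H^1(\mathbb R)\cap C_b^k(\mathbb R))^2$. This is the space $\Upsilon^k$ of [KR2], with the same topology.

*The solution* with datum $w_0\in\Sigma$ means the global conservative solution of [HQ, KR1] with absolutely continuous initial energy measure. It is continuous and has characteristics $y(t,\xi)$, where $y_t=uv$. It carries a measure $\mu_t$ with absolutely continuous part $(u_x^2+v_x^2+u_x^2v_x^2)\,dx$. *Energy concentrates* at time $t$ if $\mu_t$ has a singular part. For data in $X^1$ we normalize $y(0,\xi)=\xi$.

Let $S_u$ be the set of points $(t,x)$ near which $u_x$ is not essentially bounded, and define $S_v$ likewise. A *characteristic arc* is the graph $x=\gamma(t)$ of some $\gamma\in C^1[t_1,t_2]$ with $\gamma'=(uv)(t,\gamma)$. Put $\Pi_T=[-T,T]\times\mathbb R$. We call the solution **$k$-regular on $\Pi_T$** if:

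- **(R1)** $S_u\cap\Pi_T$ and $S_v\cap\Pi_T$ are finite unions of points and characteristic arcs, each arc being $C^{k+1}$ in its interior.
- **(R2)** In $\Pi_T$, $w$ is $C^k$ off $S_u\cup S_v$, $u$ is $C^1$ off $S_u$, and $v$ is $C^1$ off $S_v$.
- **(R3)** Energy does not concentrate for $|t|\le T$.

### Previous results

Karlsen and Rybalko [KR2, Theorem 1.1] prove (R1)–(R3), with $C^{k-1}$ arcs, for $k\ge5$ and fixed $T$. Their data form a set that is open in $X^k$ and dense in the weaker topology of $X^{k-1}\cap C^k_{\rm loc}$. This set comes from the transversality method of Bressan and Chen [BC], so membership cannot be read off from the data.

For $k\ge8$ they list eight possible types of singular point. They also construct a geodesic Lipschitz metric under the extra assumption $u_0,v_0\in W^{1,1}$. For general data, [KR1] allows concentration on a set of times of positive measure, and its local balance laws are conditional on this set being null.

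For scalar Camassa–Holm and Novikov type equations, generic $C^3$ data give solutions that are $C^2$ off finitely many curves [LZ, CCCS, ACHS]. The generic cusps are described in [ACHS, KKKS, KK]. Liu, Luo and Yin [LLY] show that the first breaking for the scalar Novikov equation comes from the zero set of $m_0$. They ask how $m_0$ determines the Hölder exponent there [LLY, Question 3].

### New results

Let $(t_0,x_0)\in S_u\cup S_v$ with $x_0=y(t_0,\xi_0)$. Put $i=0$ if the point is not in $S_u$. Otherwise let $i\ge1$ be the integer, if there is one, with $m_0(\xi)\sim c(\xi-\xi_0)^{i-1}$ and $c\ne0$. Define $j$ in the same way from $S_v$ and $n_0$. We call $(i,j)$ the *type* of the point. The eight types of [KR2] turn out to be those with $i,j\le2$.

**Theorem 1 (explicit criterion).** Let $k\ge2$ and $w_0\in X^k$.

(a) If the zeros of $m_0$ and $n_0$ are isolated, the solution is $k$-regular on $\Pi_T$ for every $T$. This covers all real-analytic data in $X^k$ with $u_0\not\equiv0$ and $v_0\not\equiv0$.

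(b) If $\{m_0n_0=0\}$ has measure zero, energy never concentrates. If $\mathbb R$ is a locally finite union of intervals on each of which $m_0\ge0$ or $m_0\le0$, then $S_u\cap\Pi_T$ is a finite union of points and characteristic arcs.

(c) At a point of type $(i,j)$ with $i\ge1$,
$$
u_x(t_0,x)\sim C\,(x-x_0)^{-i/(2i+2j+1)},\qquad C\ne0,
$$
where the odd root is real. Hence the exact local Hölder exponent of $u(t_0,\cdot)$ is $\frac{i+2j+1}{2i+2j+1}$.

(d) If every zero of $m_0$ has order at most $\ell\le k-2$, then $u$ is Hölder continuous on each $\Pi_T$ with exponent $\frac{\ell+2}{2\ell+3}$.

The symmetric statements hold for $v$.

For the scalar Novikov equation ($u=v$), part (c) gives the exponent $\frac{3\ell+4}{4\ell+5}$ at a singular point coming from a zero of $m_0$ of order $\ell$. This answers [LLY, Question 3] for zeros of finite order, at the first breaking time and at all later ones.

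**Theorem 2 (sharp generic regularity).** Let $T>0$.

(a) For $k\ge3$ there is a set $\mathcal G_T$, open and dense in $X^k$, with the following properties.

- Its solutions are $k$-regular on $\Pi_T$ and satisfy all the conclusions of [KR2, Theorem 1.1].
- They are $\frac35$-Hölder on $\Pi_T$.
- Only the types $(1,0),(0,1),(2,0),(0,2),(1,1)$ occur in $\Pi_T$, the last three at finitely many points.

Moreover, $\bigcap_T\mathcal G_T$ is residual and prevalent in $X^k$.

(b) On a nonempty open subset of $\mathcal G_T$ all five types occur. In particular, $\frac35$ is optimal.

(c) Generic regularity is false for $k=2$. There is a nonempty open subset of $X^2$ in which (R3) fails on a dense set, and (R1) fails on a residual set even if the arcs need only be $C^1$.

Here a Borel set is *prevalent* if some compactly supported probability measure gives full mass to all its translates [HSY].

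**Theorem 3 (arbitrary data).**

(a) For every $w_0\in\Sigma$, the set of times at which energy concentrates is at most countable.

(b) For every $w_0\in X^k$, $k\ge1$, the solution is $C^k$ in $\Pi_T$ off finitely many curves $\xi\mapsto(\tau(\xi),y(\tau(\xi),\xi))$, with $\tau$ continuous on a compact interval. If $w_0\in\bigcap_kX^k$, these curves can be chosen to have finite length.

A *relabeling* is a pair $(\varphi,\sigma)$ such that $\varphi$ is an increasing homeomorphism of $\mathbb R$, both $\varphi$ and $\varphi^{-1}$ are locally absolutely continuous, and $\sigma$ is real and measurable with $\sigma^2=\varphi'$. Put $J(w)=(1,u,v,u_x,v_x,u_xv_x)$ and
$$
d(w,\hat w)=\min\Big\{1,\ \inf_{(\varphi,\sigma)}\big(\|\mathrm{id}-\varphi\|_\infty+\|w-\hat w\circ\varphi\|_\infty+\|J(w)-\sigma\,J(\hat w)\circ\varphi\|_2\big)\Big\}.
$$

**Theorem 4 (Lipschitz metric).** The function $d$ is a metric on $\Sigma$ with the same topology as $d_\Sigma$. If $\mathcal E(w_0),\mathcal E(\hat w_0)\le E_0$, then
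$$
d(w(t),\hat w(t))\le C(T,E_0)\,d(w_0,\hat w_0)
$$
at every $|t|\le T$ at which neither solution concentrates energy. At the countably many other times, the estimate holds for the Lagrangian extension of $d$ defined in Section 7.

### Method and credit

We linearize the Riccati equations for $u_x$ and $v_x$ along characteristics. The resulting system is analytic in time. Its Wronskians express the spatial degeneracy of every singularity through the *initial* momenta.

Several ingredients have precedents:

- Square roots of the Lagrangian Jacobian appear for Camassa–Holm in [McK, Lee], and [Pr] reads momentum transport as a Wronskian identity.
- Time analyticity of trajectories is well known in fluid mechanics [CVW]. It is used at the first breaking time in [LLY].
- Theorem 2 uses transversality, as in [BC].
- Theorem 4 combines minimization over relabelings [GHR] with the $L^2$ invariance used in shape analysis [SKJJ].

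## 2. An analytic Lagrangian system

The unknown is $Y=(y,U,V,a,p,b,r)$, a function of $(t,\xi)$. It represents $U=u\circ y$, $V=v\circ y$, $p/a=u_x\circ y$ and $r/b=v_x\circ y$. Put
$$
f=U^2Va^2b^2+Uapbr+\tfrac12Vp^2b^2,\qquad g=\tfrac12p^2br,\qquad F=U^2V-P,
$$
where $P$ and $Q$ are defined by
$$
P+Q=\int_\xi^\infty e^{y(\xi)-y(\eta)}(f+g)\,d\eta,\qquad P-Q=\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}(f-g)\,d\eta. \tag{1}
$$
Differentiating (1) gives
$$
P_\xi=Qy_\xi-g,\qquad Q_\xi=Py_\xi-f. \tag{2}
$$
A tilde denotes the exchange $(U,a,p)\leftrightarrow(V,b,r)$. The system is
$$
\begin{gathered}
y_t=UV,\qquad U_t=-Q,\qquad V_t=-\tilde Q,\\
a_t=\tfrac12Vp,\quad p_t=Fa,\qquad b_t=\tfrac12Ur,\quad r_t=\tilde Fb .
\end{gathered}\tag{3}
$$
We solve it in the Banach space $\mathcal B$ given by
$$
y-\xi\in W^{1,\infty},\quad U,V\in W^{1,\infty}\cap L^2,\quad a,b\in L^\infty,\quad p,r\in L^2\cap L^\infty .
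$$
A state in $\mathcal B$ is *admissible* if
$$
y_\xi=a^2b^2,\qquad U_\xi=apb^2,\qquad V_\xi=a^2br. \tag{4}
$$
Its energy is $\mathcal E(Y)=\|(Uab,Vab,pb,ar,pr)\|_2^2$.

**Proposition 5.** Every admissible $Y_0$ generates a unique global solution of (3), which stays admissible. The flow is real analytic in $(t,Y_0)$. For $|t|\le T$ and $\mathcal E(Y_0)\le E_0$,
$$
\mathcal E(Y(t))+\|(U,V,P,Q,\tilde P,\tilde Q)(t)\|_\infty\le C(T,E_0). \tag{5}
$$

*Proof.* With $\zeta=y-\xi$, the integrals in (1) equal
$$
e^{\pm\zeta}\big[(e^{-|\xi|}1_{\pm\xi<0})*(e^{\mp\zeta}(f\pm g))\big].
$$
These convolutions map $L^2\cap L^\infty$ boundedly into $W^{1,\infty}\cap L^2$. So the vector field extends to an entire map on the complexification of $\mathcal B$, bounded on bounded sets. Its local flow is therefore analytic, and solutions continue as long as they stay bounded.

Let $e_1,e_2,e_3$ be the differences of the two sides in (4). We have $(apb^2)_t=f-Pa^2b^2$. Together with (2) and (3) this gives
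$$
\partial_te_1=Ve_2+Ue_3,\qquad \partial_te_2=-Pe_1,\qquad \partial_te_3=-\tilde Pe_1 .
$$
Hence (4) persists. Next,
$$
\partial_t\big[(U^2a^2+p^2)b^2\big]=-2UQy_\xi+U^2(UV)_\xi+2FU_\xi+2Ug=(U^3V-2UP)_\xi .
$$
So $\|Uab\|_2^2+\|pb\|_2^2$ is conserved, and likewise $\|Vab\|_2^2+\|ar\|_2^2$.

Since $U^2\le\int|UU_\xi|\le\|Uab\|_2\|pb\|_2$, the function $U$ is bounded, and so is $V$. It follows that $\|f\|_1\le C$ and $\|g\|_1\le C\|pr\|_2$. As $y$ is nondecreasing, $|P|+|Q|\le C(1+\|pr\|_2)$. Therefore
$$
\Big|\frac d{dt}\|pr\|_2^2\Big|\le2\big(\|F\|_\infty\|ar\|_2+\|\tilde F\|_\infty\|pb\|_2\big)\|pr\|_2\le C(1+\|pr\|_2^2),
$$
and (5) follows.

Now (3) bounds $\zeta,a,p,b,r$ in $L^\infty$, and (4) bounds $y_\xi,U_\xi,V_\xi$. Young's inequality gives $\|P\|_2+\|Q\|_2\le C(\|U\|_2+\|p\|_2)$, and symmetrically for $\tilde P,\tilde Q$. Gronwall's inequality then bounds the remaining $L^2$ norms. ∎

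Let $M(t,\xi)$ solve
$$
M_t=\begin{pmatrix}0&V/2\\F&0\end{pmatrix}M,\qquad M(0)=I .
$$
Then $\det M=1$ and $(a,p)^\top=M\,(a,p)^\top|_{t=0}$. So $(a,p)$ never vanishes if it is nonzero initially. Also $M(\cdot,\xi)$ is analytic for each $\xi$. Consequently:
$$
\text{if }a(0,\xi)\ne0,\text{ the zeros of }a(\cdot,\xi)\text{ are isolated.} \tag{6}
$$
The same holds for $(b,r)$, with a matrix $\tilde M$.

### Identification with the conservative solution

Given $w_0\in\Sigma$, define $y_0$ by $\int_0^{y_0(\xi)}(1+u_0'^2)(1+v_0'^2)\,dx=\xi$. Take
$$
(U,V)=w_0\circ y_0,\qquad (a,p)=\frac{(1,u_0')}{\sqrt{1+u_0'^2}}\circ y_0,\qquad (b,r)=\frac{(1,v_0')}{\sqrt{1+v_0'^2}}\circ y_0 .
$$
This state is admissible and has energy $\mathcal E(w_0)$. Along its solution write
$$
(a,p)=\rho\,(\cos\tfrac W2,\sin\tfrac W2),\qquad (b,r)=\tilde\rho\,(\cos\tfrac Z2,\sin\tfrac Z2),\qquad q=\rho^2\tilde\rho^2,
$$
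with angles continuous in $t$. Then
$$
W_t=2F\cos^2\tfrac W2-V\sin^2\tfrac W2,\qquad q_t=q(F+\tfrac V2)\sin W+q(\tilde F+\tfrac U2)\sin Z,
$$
and symmetrically for $Z$.

In the notation of [KR2, §3.1], $P=P_1+\partial_xP_2$ and $Q=\partial_xP_1+P_2$. Thus $(U,V,W,Z,q)$ solves the system that defines the conservative solution, with the same initial values. It lies in the class where that system has a unique solution: $U,V\in H^1\cap W^{1,4}$, $W,Z\in L^2\cap L^\infty$, $q^{\pm1}\in L^\infty$ and $q-1\in L^1$. Hence
$$
w(t,y(t,\xi))=(U,V)(t,\xi),\qquad \mu_t=y(t,\cdot)_\#\big[(p^2b^2+a^2r^2+p^2r^2)\,d\xi\big].
$$

By the area formula, the part of this measure on $\{ab\ne0\}$ pushes forward to an absolutely continuous measure. The set $\{ab=0\}$ has null image, and the density there is $q>0$. Therefore
$$
\text{energy concentrates at time }t\iff|\{\xi:(ab)(t,\xi)=0\}|>0. \tag{7}
$$

The functions $f,g$ are homogeneous quadratic in each of $(a,p)$ and $(b,r)$. So (3) is invariant under composing $Y$ with a time-independent $\varphi$ and multiplying these pairs by $\alpha(\xi)$ and $\beta(\xi)$, provided $\alpha^2\beta^2=\varphi'$. For $w_0\in X^1$ we take $\varphi=y_0^{-1}$. From now on, for such data, we use
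$$
Y_0=(\xi,u_0,v_0,1,u_0',1,v_0').
$$

### Regularity and the momentum identity

**Lemma 6.** Let $k\ge1$. As functions of $(t,w_0)\in\mathbb R\times X^k$, the quantities $a,p,b,r$ are analytic with values in $C_b^{k-1}$. The quantities $y-\xi,U,V,P,Q,\tilde P,\tilde Q$ are analytic with values in $C_b^k$.

*Proof.* By Proposition 5, the second group is analytic with values in $C_b^0$. Suppose this holds in $C_b^l$ for some $l\le k-1$. Solving the linear equations for $(a,p)$ and $(b,r)$ in the Banach algebra $C_b^l$ shows that the first group is analytic in $C_b^l$. By (4) and (2), the second group is then analytic in $C_b^{l+1}$. ∎

Put $\Gamma_u=\{a=0\}$, $\Gamma_v=\{b=0\}$ and $\Phi(t,\xi)=(t,y(t,\xi))$. The map $\Phi$ is proper and onto, and its fibres are intervals.

**Lemma 7.** Let $w_0\in X^k$, $k\ge1$. Then $\Gamma_u\cap\Pi_T$ is compact and $S_u=\Phi(\Gamma_u)$, and likewise for $v$. The solution is $C^k$ off $S_u\cup S_v$. If $\Phi$ is injective on $\Pi_T$, then (R2) holds.

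*Proof.* The map $t\mapsto V(t)$ is continuous into $W^{1,\infty}\cap L^2\subset C_0$. Since $a_t=Vp/2$, we get $a\to1$ as $|\xi|\to\infty$, uniformly for $|t|\le T$. This gives compactness.

Where $ab\ne0$, $\Phi$ is a local $C^k$ diffeomorphism. So $w$ is $C^k$ near the image point, and $u_x=p/a$ there.

Suppose $a(t_0,\xi_0)=0$. Then $p(t_0,\xi_0)\ne0$, and by (6), $(ab)(t,\xi_0)\ne0$ for $t\ne t_0$ near $t_0$. So $|u_x|\to\infty$ along this characteristic, and $\Phi(t_0,\xi_0)\in S_u$.

Conversely, a point outside the closed set $\Phi(\Gamma_u)$ has a neighbourhood on whose preimage $p/a$ is bounded. Since $U_\xi=(p/a)y_\xi$, the point is not in $S_u$.

If $\Phi$ is injective on $\Pi_T$, it is a homeomorphism there. Off $S_u$, the last identity shows that $u_x=(p/a)\circ\Phi^{-1}$ exists and is continuous. Differentiating along characteristics then gives $u_t=-uvu_x-Q\circ\Phi^{-1}$, which is also continuous. ∎

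**Lemma 8 (momentum identity).** For $w_0\in X^2$ and all $(t,\xi)$,
$$
Ua^4b^2+pa_\xi-ap_\xi=m_0(\xi). \tag{8}
$$
In particular,
$$
a_t=\tfrac12Vp,\qquad a_\xi=m_0(\xi)/p\qquad\text{on }\Gamma_u. \tag{9}
$$

*Proof.* The identity holds at $t=0$. By (3),
$$
(ap_\xi-pa_\xi)_t=a^2F_\xi-\tfrac12p^2V_\xi .
$$
By (2) and (4), $F_\xi=2UVapb^2+U^2a^2br-Qa^2b^2+g$ and $a^2g=\frac12p^2V_\xi$. Hence
$$
(ap_\xi-pa_\xi)_t=2UVa^3pb^2+U^2a^4br-Qa^4b^2=(Ua^4b^2)_t .\qquad∎
$$

## 3. Proof of Theorem 1

Fix $T$, and let $L_u$ be the compact set of labels $\xi$ such that $a(t,\xi)=0$ for some $|t|\le T$. The proof uses the hypotheses on $m_0$ only near $L_u$, and those on $n_0$ only near the analogous set $L_v$. We need this observation in Section 4.

Write $(a,p)=\rho(\cos\theta,\sin\theta)$, with $\theta$ continuous on $\mathbb R^2$. For $\theta_*\in\frac\pi2+\pi\mathbb Z$ put $h=\theta-\theta_*$, so that $a=\pm\rho\sin h$. On a compact set, $\Gamma_u$ is the union of the zero sets of finitely many such functions $h$. Since $\rho^2h_\xi=ap_\xi-pa_\xi$, identity (8) becomes
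$$
h_\xi=c\,h-\frac{m_0}{\rho^2},\qquad c=U\rho^2b^2\,\frac{\sin^4h}{h}. \tag{10}
$$
The coefficient $c$ is continuous.

**Step 1: finitely many arcs.** Cover $L_u$ by finitely many intervals $I=[\xi_-,\xi_+]$ on which $m_0$ does not change sign. Fix one of them and one function $h$.

By (10), $h\exp(-\int_{\xi_-}^\xi c)$ is monotone in $\xi\in I$. So the zero set $I_t$ of $h(t,\cdot)$ in $I$ is empty, a point, or an interval. It is nonempty exactly when
$$
h(t,\xi_-)\,h(t,\xi_+)\le0 .
$$
By (6), the times $t\in[-T,T]$ with this property form a finite union of points and compact intervals. On $I_t$ we have $y_\xi=0$, so $y(t,I_t)$ is a single point $\gamma(t)$.

Let $\xi\in I_t$ and $\xi'\in I_{t'}$. Then $|h(t,\xi')|\le C|t-t'|$. By the monotonicity, the same bound holds for $h(t,\cdot)$ between $\xi$ and $\xi'$, with a larger $C$. Hence $|y(t,\xi')-y(t,\xi)|\le C|t-t'|^2$, and
$$
\gamma(t')-\gamma(t)=\int_t^{t'}(uv)(s,y(s,\xi'))\,ds+O(|t-t'|^2).
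$$
In the integral, $y(s,\xi')=\gamma(t)+O(|t-t'|)$. Since $uv$ is continuous, $\gamma'=(uv)(t,\gamma)$. This proves the second assertion of (b).

**Step 2: smoothness of the arcs.** Suppose $m_0$ has finitely many zeros in $I$. By (6), they lie in $I_t$ for only finitely many $t$. Subdivide the arcs at these times.

In the interior of each resulting arc, (9) gives $a_\xi\ne0$. So $I_t=\{\xi(t)\}$ with $\xi(\cdot)\in C^{k-1}$. Since $U_\xi=V_\xi=0$ on $\Gamma_u$,
$$
\gamma''(t)=(UV)_t(t,\xi(t)).
$$
The right side is $C^{k-1}$ by Lemma 6. Thus $\gamma\in C^{k+1}$, which proves (R1) in (a).

**Step 3: no concentration.** By (9), the zeros of $a(t,\cdot)$ at which $m_0\ne0$ are isolated. So $\{a(t,\cdot)=0\}$ lies in the union of $L_u\cap\{m_0=0\}$ and a countable set. The same holds for $b$ and $n_0$.

By (7), this proves the first assertion of (b), and (R3) in (a). It also shows that $y(t,\cdot)$ is strictly increasing, so Lemma 7 gives (R2). For analytic data, $m_0$ has isolated zeros unless $m_0\equiv0$, which forces $u_0\equiv0$. This completes (a) and (b).

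**Step 4: local exponents.** Put $s=\xi-\xi_0$. If $a(t_0,\xi_0)=0$, then $i\ge1$. Choose $h$ vanishing at this point. By (10),
$$
h(t_0,\xi)=-\int_{\xi_0}^\xi\exp\Big(\int_\eta^\xi c\Big)\frac{m_0(\eta)}{\rho^2(t_0,\eta)}\,d\eta ,
$$
so $a(t_0,\xi)\sim\alpha s^i$ with $\alpha\ne0$. Likewise $b(t_0,\xi)\sim\beta s^j$ with $\beta\ne0$ if $b(t_0,\xi_0)=0$.

In every case $ab\ne0$ on a punctured neighbourhood of $\xi_0$, so $\xi_0$ is the only label of $x_0$. By Lemma 7, $a(t_0,\xi_0)=0$ exactly when $i\ge1$, and $b(t_0,\xi_0)=0$ exactly when $j\ge1$. Hence both asymptotic formulas hold in all cases. For $i\ge1$ they give
$$
x-x_0\sim\frac{\alpha^2\beta^2}{2i+2j+1}\,s^{2i+2j+1},\qquad u_x=\frac pa\sim\frac{p(t_0,\xi_0)}{\alpha}\,s^{-i}.
$$
This proves (c).

**Step 5: the uniform Hölder bound.** By Step 4 and Lemma 6, at each point of $\Gamma_u\cap\Pi_T$ some derivative $\partial_\xi^ia$ with $1\le i\le\ell+1$ is nonzero.

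We use the standard sublevel estimate [CCW]: if $|\phi^{(i)}|\ge c_0>0$ on an interval, then $|\{|\phi|\le\varepsilon\}|\le C_i(\varepsilon/c_0)^{1/i}$ there. Cover $\Gamma_u\cap\Pi_T$ by finitely many open rectangles on which it applies to $a(t,\cdot)$. Outside them, $|a|$ is bounded below on $\Pi_T$. Hence, for small $\varepsilon$ and $|t|\le T$,
$$
|\{\xi:|a(t,\xi)|\le\varepsilon\}|\le C\varepsilon^{1/(\ell+1)}.
$$
Put $\kappa=2+\frac1{\ell+1}$. For large $\lambda$,
$$
|\{x:|u_x(t,x)|>\lambda\}|\le\int_{|a|\le C/\lambda}a^2b^2\,d\xi\le C\lambda^{-\kappa}.
$$
So $\int_x^{x+\delta}|u_x|\le\delta\lambda+C\lambda^{1-\kappa}$. Taking $\lambda=\delta^{-1/\kappa}$ gives the exponent $1-\frac1\kappa=\frac{\ell+2}{2\ell+3}$ in $x$. The same exponent in $t$ follows because $y_t$ and $U_t$ are bounded. ∎

## 4. Proof of Theorem 2(a)

Let $k\ge3$. Consider the five $C^1$ maps of $(t,\xi)$
$$
(a,m_0),\qquad(b,n_0),\qquad(a,b),\qquad(a,b,m_0),\qquad(a,b,n_0). \tag{11}
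$$
Let $\mathcal G_T$ be the set of $w_0\in X^k$ for which each map is a submersion at all its zeros in $\Pi_T$. For the last two maps, this means that they have no zeros in $\Pi_T$.

**Openness.** By Lemma 6, the maps (11) depend continuously on $w_0$ in $C_b^1(\Pi_T)$. Since $a,b\to1$ at infinity, their zeros stay in a fixed compact set for nearby data. So $\mathcal G_T$ is open.

**Structure of the solutions.** At a zero of $(a,m_0)$ the Jacobian is $a_tm_0'\ne0$. So the zeros of $m_0$ in $L_u$ are simple, and likewise those of $n_0$ in $L_v$. Section 3 now gives $k$-regularity and, with $\ell=1$, the exponent $\frac35$.

Every singular point in $\Pi_T$ has a type with $i,j\le2$. The last two maps in (11) exclude $(2,1)$, $(1,2)$ and $(2,2)$. The first three maps have finitely many zeros in $\Pi_T$. These are the points of types $(2,0)$, $(0,2)$ and $(1,1)$.

By (9) and Step 4, we have $(a_t,a_\xi)\ne0$ and $(a_\xi,a_{\xi\xi})\ne0$ on $\Gamma_u\cap\Pi_T$. Since $\cot\frac W2=a/p$, these are the nondegeneracy conditions of [KR2, Theorem 1.1]. They are unaffected by the change of labels.

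In particular, $\Gamma_u$ is a $C^{k-1}$ one-dimensional manifold near $\Pi_T$, and it meets $t=\pm T$ in finite sets. Also $\Phi$ is a homeomorphism of $\Pi_T$. Thus $S_u\cap\Pi_T$ consists of finitely many disjoint simple curves, each closed or ending on $t=\pm T$, where it may reduce to a point. The same holds for $S_v$. These are the remaining conclusions of [KR2, Theorem 1.1].

For density we perturb the Eulerian data directly.

**Lemma 9.** Let $H$ be one of the maps (11), and suppose $H(t_0,\xi_0)=0$. The derivative of $H(t_0,\xi_0)$ with respect to $w_0$, restricted to $(C_c^\infty)^2$, is onto.

*Proof.* Let $\delta$ denote the derivative in a direction $\phi=(\phi_1,\phi_2)$. Constants may depend on $w_0$ and $t_0$, but not on $\phi$. Put
$$
A(t)=\|(\delta y,\delta U,\delta V,\delta M,\delta\tilde M)(t)\|_\infty ,
$$
so that $A(0)\le C\|\phi\|_{H^1}$. We have
$$
\delta(a,p)^\top=\delta M\,(1,u_0')^\top+M\,(0,\phi_1')^\top, \tag{12}
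$$
and similarly for $(b,r)$. So $|\delta f|+|\delta g|\le C(A+|\phi'|)$ pointwise.

The kernels in (1) are at most $Ce^{-|\xi-\eta|}$, and their variations are at most $CAe^{-|\xi-\eta|}$. By Cauchy–Schwarz,
$$
|\delta P|+|\delta Q|+|\delta\tilde P|+|\delta\tilde Q|\le C(A+\|\phi\|_{H^1}).
$$
Gronwall's inequality gives $A(t_0)\le C\|\phi\|_{H^1}$.

Since $\det M=1$, we have $aM_{22}-pM_{12}=1$. So $M_{12}=-1/p$ where $a=0$. By (12), at $(t_0,\xi_0)$ and up to errors $O(\|\phi\|_{H^1})$,
$$
\delta a=-\frac{\phi_1'(\xi_0)}p\ \ (\text{if }a=0),\qquad \delta b=-\frac{\phi_2'(\xi_0)}r\ \ (\text{if }b=0),\qquad \delta(m_0,n_0)=-\phi''(\xi_0).
$$
We can prescribe $\phi'(\xi_0)$ and $\phi''(\xi_0)$ while making $\|\phi\|_{H^1}$ arbitrarily small. To do so, cut off a quadratic polynomial vanishing at $\xi_0$ at a small scale. Hence the components of $\delta H$ are linearly independent functionals of $\phi$. ∎

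**Prevalence and density.** Choose $\phi^1,\phi^2,\ldots\in(C_c^\infty)^2$ whose closed span in $X^k$ contains $(C_c^\infty)^2$, with $\sum_l\|\phi^l\|_{X^k}<\varepsilon$. Fix any $w_0\in X^k$. For $\lambda\in[-1,1]^{\mathbb N}$, with the uniform product measure, put $w^\lambda=w_0+\sum_l\lambda_l\phi^l$.

Let $H(t,\xi,\lambda)$ be one of the maps (11) for the datum $w^\lambda$. Let $B_N$ be the set of $\lambda$ for which $H$ has a zero $(t,\xi)\in\mathbb R^2$ where $D_{(\lambda_1,\dots,\lambda_N)}H$ is onto but $D_{(t,\xi)}H$ is not. This set is $\sigma$-compact, hence Borel.

Freeze $\lambda_l$ for $l>N$. The zeros at which $D_{(\lambda_1,\dots,\lambda_N)}H$ is onto form a $C^1$ submanifold of $\mathbb R^{2+N}$ of dimension $N$ or $N-1$. The corresponding slice of $B_N$ consists of critical values of its projection to $\mathbb R^N$. Sard's theorem holds for $C^1$ maps in these dimensions, so the slice is null. By Fubini's theorem, $B_N$ is null.

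By Lemma 9, at every zero of $H$ the derivative $D_{(\lambda_1,\dots,\lambda_N)}H$ is onto for some $N$. Hence $w^\lambda\in\bigcap_T\mathcal G_T$ for almost every $\lambda$. This proves prevalence. Since $\varepsilon$ is arbitrary, it also proves density. Finally, $\bigcap_T\mathcal G_T=\bigcap_{T\in\mathbb N}\mathcal G_T$ is residual. ∎

## 5. Proof of Theorem 2(b) and (c)

Choose $\chi,\psi_\pm\in C_c^\infty$ with $\chi=1$ near $0$ and $\psi_\pm'(z)=-1/(1+(z\mp1)^2)$ for $|z|\le2$. For large $N$ put
$$
u_0=\chi+N^{-3}\psi_+(N^4x),\qquad v_0=\chi+N^{-3}\psi_-(N^4x).
$$
The energies are bounded uniformly in $N$. Use the variables $s=Nt/2$ and $z=N^4\xi$ on the rectangle $\Omega=\{0\le s\le11,\ |z|\le2\}$. By (5), $U,V=1+O(1/N)$ and $F,\tilde F=O(1)$ on $\Omega$. Moreover,
$$
a_s=V\,\frac pN,\qquad\Big(\frac pN\Big)_s=\frac{2Fa}{N^2},\qquad\Big(a,\frac pN\Big)\Big|_{s=0}=(1,\psi_+'(z)).
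$$
So $a\to1+s\psi_+'(z)$ and $a_s\to\psi_+'(z)<0$ uniformly on $\Omega$. The same holds for $b$ with $\psi_-$. The limiting zero sets are the parabolas $s=1+(z\mp1)^2$.

Fix $N$ large, so that in particular $\Omega\subset\Pi_T$, and let $I=[-2N^{-4},2N^{-4}]$. Then:

- $a_t,b_t<0$ on $\Omega$, and $\Gamma_u\cap\Omega$ and $\Gamma_v\cap\Omega$ are graphs $t=\tau_u(\xi)$ and $t=\tau_v(\xi)$ over $I$, contained in $0<s<11$.
- Each of $\tau_u,\tau_v$ is smaller at some interior point than at both endpoints.
- $\tau_u-\tau_v$ has opposite signs at the two endpoints.

By Lemma 6, these properties persist on an open neighbourhood $\mathcal O\subset X^1$ of this datum. For data in $\mathcal O\cap X^2$, (9) gives
$$
\tau_u'=-\frac{2m_0}{Vp^2},\qquad\tau_v'=-\frac{2n_0}{Ur^2}. \tag{13}
$$

**Part (b).** The set $\mathcal O\cap\mathcal G_T$ is nonempty and open in $X^k$. For its data, the minima of $\tau_u$ and $\tau_v$ give points of types $(2,0)$ and $(0,2)$. A crossing of the graphs gives type $(1,1)$. All but finitely many points of the two graphs have types $(1,0)$ and $(0,1)$ respectively. By Theorem 1(c), the exponent at type $(2,0)$ is exactly $\frac35$.

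**Part (c).** We work in $\mathcal O\cap X^2$. By (13), $m_0$ has a zero in the interior of $I$. We may add to $m_0$ any uniformly small continuous function $\phi$ supported in $I$, because $\frac12e^{-|x|}*\phi$ is then small in $H^1\cap C_b^2$. The same applies to $n_0$.

An arbitrarily small perturbation therefore makes $m_0$ vanish on a subinterval of $I$. There $\tau_u$ is constant by (13), so energy concentrates by (7). Thus (R3) fails on a dense set.

The same perturbations show that each of the following conditions is open and dense:

- $m_0$ changes sign at least $l$ times in $I$, for a given $l$;
- neither $m_0$ nor $n_0$ vanishes identically on a given rational subinterval of $I$.

Take a datum in the residual set where all these conditions hold. Then $\tau_u$ and $\tau_v$ are constant on no interval, so $\Phi$ is injective on $\Omega$. Also $\tau_u$ has infinitely many interior local extrema.

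Each extremum gives a different point of $S_u$, and the fibre of $\Phi$ over that point is a singleton. Near such a point, $S_u$ therefore lies on one side of the line $t=\text{const}$ through it. So the point is not interior to any characteristic arc contained in $S_u$. A finite union of points and characteristic arcs has only finitely many such points. Hence (R1) fails. ∎

## 6. Proof of Theorem 3

**Part (a).** Let $D_t=\{\xi:(ab)(t,\xi)=0\}$, and suppose $|D_t|>0$ for uncountably many $t$. Then there are $T,R,\varepsilon>0$ and distinct $t_1,t_2,\ldots\in[-T,T]$ with $|D_{t_l}\cap[-R,R]|\ge\varepsilon$.

The set of labels lying in infinitely many $D_{t_l}$ then has measure at least $\varepsilon$. But $(ab)(0,\xi)\ne0$ almost everywhere, so this contradicts (6). Now apply (7).

**Part (b).** Let $(t_0,\xi_0)\in\Gamma_u$. By (6), $a(\cdot,\xi_0)$ has a zero of some finite order $\nu$ at $t_0$. By Lemma 6, $a$ extends holomorphically in $t$ to a complex disc about $t_0$, with values in $C_b^0$. For data in $\bigcap_kX^k$, we can take values in $C_b^\nu$.

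By Rouché's theorem, $a(\cdot,\xi)$ has exactly $\nu$ zeros in a fixed smaller disc, for all $\xi$ in a compact interval about $\xi_0$. Their power sums are $\frac1{2\pi\mathrm i}\oint t^l\,(a_t/a)\,dt$. So the monic polynomial with these roots has coefficients continuous in $\xi$. In the smooth case the coefficients are $C^\nu$.

We use two known facts:

- On an interval, the roots of a monic polynomial with continuous coefficients can be chosen continuously [Ka, Ch. II, Theorem 5.2].
- If the degree is $\nu$ and the coefficients are $C^{\nu-1,1}$ on a compact interval, every continuous root is absolutely continuous [PR, Theorem 1].

Let the functions $\tau$ be the real parts of these roots. Their graphs cover $\Gamma_u$ near $(t_0,\xi_0)$. By compactness, finitely many such graphs cover $(\Gamma_u\cup\Gamma_v)\cap\Pi_T$. Apply the $C^1$ map $\Phi$ and Lemma 7. ∎

## 7. Proof of Theorem 4

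For an admissible state put $\Psi=(\Psi_0,\dots,\Psi_5)=(ab,Uab,Vab,pb,ar,pr)$, and define
$$
\Delta(Y,\hat Y)=\|y-\hat y\|_\infty+\|(U,V)-(\hat U,\hat V)\|_\infty+\|\Psi-\hat\Psi\|_2\in[0,\infty].
$$
The relabelings form a group. It acts by
$$
(y,U,V,\Psi)\mapsto\big((y,U,V)\circ\varphi,\ \sigma\,\Psi\circ\varphi\big)
$$
and preserves $\Delta$. Let $D(Y,\hat Y)$ be the minimum of $1$ and the infimum of $\Delta$ over relabelings of $\hat Y$. Then $D$ is a pseudometric.

If $ab\ne0$ almost everywhere, $(y,ab)$ is a relabeling that carries $(\mathrm{id},w,J(w))$ to $(y,U,V,\Psi)$. Hence $D(Y,\hat Y)=d(w,\hat w)$ when neither state has concentrated energy. So $D$ extends $d$, and $d$ is a pseudometric.

**Topology.** Taking $(\varphi,\sigma)=(\mathrm{id},1)$ gives $d\le Cd_\Sigma$.

Conversely, let $d(w_l,w)\to0$. There are relabelings with $\varphi_l\to\mathrm{id}$ uniformly and $\|J(w_l)-\sigma_lJ(w)\circ\varphi_l\|_2\to0$. The first component gives $\|\sigma_l-1\|_2\to0$. So the $L^2$ isometries $\phi\mapsto\sigma_l\,\phi\circ\varphi_l$ converge to the identity on $C_c$, and hence strongly on $L^2$. The other components then give $d_\Sigma(w_l,w)\to0$. Applied to a constant sequence, this also shows that $d$ separates points.

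**Lipschitz estimate.** By (3),
$$
\begin{aligned}
\partial_t\Psi_0&=\tfrac12(V\Psi_3+U\Psi_4),&\partial_t\Psi_5&=F\Psi_4+\tilde F\Psi_3,\\
\partial_t\Psi_1&=-Q\Psi_0+U\partial_t\Psi_0,&\partial_t\Psi_2&=-\tilde Q\Psi_0+V\partial_t\Psi_0,\\
\partial_t\Psi_3&=UV\Psi_1-P\Psi_0+\tfrac12U\Psi_5,\quad&\partial_t\Psi_4&=UV\Psi_2-\tilde P\Psi_0+\tfrac12V\Psi_5 .
\end{aligned}
$$
Also $f=V\Psi_1^2+U\Psi_3\Psi_4+\frac12V\Psi_3^2$ and $g=\frac12\Psi_3\Psi_5$. These equations, those for $y,U,V$, and the bounds (5) are invariant under time-independent relabelings.

Since $D\le1$, we may assume $D(Y_0,\hat Y_0)<1$. Relabel $\hat Y$ in any way with $\Delta(0)<1$. Let $\delta$ now denote the difference between the two solutions. All constants depend only on $T$ and $E_0$.

By (5), $y_t$ is bounded in $L^\infty$, and $\partial_t\Psi_0,\Psi_1,\dots,\Psi_5$ are bounded in $L^2$. So $\Delta(t)\le C$. The kernels in (1) for the two solutions therefore differ by at most $C\Delta\,e^{-|y(\xi)-y(\eta)|}$. Moreover, $\|\delta f\|_1+\|\delta g\|_1\le C\Delta$. Thus
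$$
|\delta P|+|\delta Q|\le\int e^{-|y(\xi)-y(\eta)|}G(\eta)\,d\eta\qquad\text{for some }G\ge0\text{ with }\|G\|_1\le C\Delta .
$$
Since $\Psi_0^2=y_\xi$, we have $\int e^{-2|y(\xi)-y(\eta)|}\Psi_0^2\,d\xi=1$. Minkowski's inequality gives
$$
\|(\delta P,\delta Q)\|_\infty+\|\Psi_0(\delta P,\delta Q)\|_2\le C\Delta .
$$
Hence $\delta(P\Psi_0)=\Psi_0\,\delta P+\hat P\,\delta\Psi_0$ has $L^2$ norm at most $C\Delta$. The same holds for $Q,\tilde P,\tilde Q$.

Every other term in the equations for $\Psi$ is a bounded coefficient times one of $\Psi_1,\dots,\Psi_5$. The coefficients of the two solutions differ by at most $C\Delta$, and so do $y_t,U_t,V_t$. Therefore
$$
\Delta(t)\le\Delta(0)+C\Big|\int_0^t\Delta(s)\,ds\Big| .
$$
Apply Gronwall's inequality and take the infimum over relabelings. This gives $D(Y(t),\hat Y(t))\le e^{CT}D(Y_0,\hat Y_0)$ for all $|t|\le T$. ∎

## References

[ACHS] S. J. Armstrong, G. Chen, T. Huang, Y. Shen, *Regularity of structurally stable cusp singularities for two families of quasilinear wave-type equations*, arXiv:2609.12926.

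[BC] A. Bressan, G. Chen, *Generic regularity of conservative solutions to a nonlinear wave equation*, arXiv:1502.02611.

[CCCS] H. Cai, G. Chen, R. M. Chen, Y. Shen, *Lipschitz metric for the Novikov equation*, arXiv:1611.08277.

[CCW] A. Carbery, M. Christ, J. Wright, *Multidimensional van der Corput and sublevel set estimates*, J. Amer. Math. Soc. 12 (1999).

[CVW] P. Constantin, V. Vicol, J. Wu, *Analyticity of Lagrangian trajectories for well posed inviscid incompressible fluid models*, Adv. Math. 285 (2015).

[GHR] K. Grunert, H. Holden, X. Raynaud, *Lipschitz metric for the Camassa–Holm equation on the line*, arXiv:1010.0561.

[HQ] C. He, C. Qu, *Global conservative weak solutions for the two-component Novikov equation*, J. Math. Phys. 62 (2021).

[HSY] B. Hunt, T. Sauer, J. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992).

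[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer.

[KK] Y. Kim, B. Kwon, *Emergence of cuspons through wave breaking*, arXiv:2610.01109.

[KKKS] Y. Kim, D. Koo, B. Kwon, W. Shim, *Stable $C^{7/9}$ cusp formation for the Novikov equation*, arXiv:2608.29236.

[KR1] K. H. Karlsen, Ya. Rybalko, *Global semigroup of conservative weak solutions of the two-component Novikov equation*, arXiv:2501.01504.

[KR2] K. H. Karlsen, Ya. Rybalko, *Generic regularity and Lipschitz metric for a two-component Novikov system*, arXiv:2512.13305.

[Lee] J. M. Lee, *Global Lagrangian solutions of the Camassa–Holm equation*, arXiv:1710.05484.

[Li] H. Li, *Two-component generalizations of the Novikov equation*, J. Nonlinear Math. Phys. 26 (2019).

[LLY] S. Liu, Z. Luo, Z. Yin, *A characterization of wave breaking for the Novikov equation on the real line in terms of the initial momentum*, arXiv:2612.12294.

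[LZ] M. Li, Q. Zhang, *Generic regularity of conservative solutions to Camassa–Holm type equations*, SIAM J. Math. Anal. 49 (2017).

[McK] H. P. McKean, *Fredholm determinants and the Camassa–Holm hierarchy*, Comm. Pure Appl. Math. 56 (2003).

[PR] A. Parusiński, A. Rainer, *Optimal Sobolev regularity of roots of polynomials*, Ann. Sci. Éc. Norm. Supér. 51 (2018).

[Pr] S. C. Preston, *Solar models and McKean's breakdown theorem for the μCH and μDP equations*, preprint.

[SKJJ] A. Srivastava, E. Klassen, S. Joshi, I. Jermyn, *Shape analysis of elastic curves in Euclidean spaces*, IEEE Trans. Pattern Anal. Mach. Intell. 33 (2011).
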